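# Martinet–Ramis invariants via generic perturbation: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generic deformation splits a planar holomorphic saddle-node of multiplicity $k+1$ into $k+1$ linearizable singular points. Glutsyuk proved that their canonical first integrals converge to sectorial canonical integrals of the saddle-node, so that the Martinet–Ramis invariants are determined by limits of transition functions between linearizing charts. We give a short proof for all $k$ at once. One contraction produces the separatrix and the linearizing chart together. The size of their domain is read off from the sign of one harmonic function on two rays.

## 1. Introduction

**Definition.** An isolated singular point of a planar holomorphic vector field is a *saddle-node* if one of its eigenvalues vanishes and the other does not. Two germs of vector fields are *orbitally equivalent* if a biholomorphism matches their foliations by phase curves.

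Up to orbital equivalence, a saddle-node of multiplicity $k+1$ has the form

$$\dot z=z\,(1+q(z,t))+g(t)\,t^{k+1},\qquad \dot t=t^{k+1},\qquad q(0,0)=0. \tag{1}$$

As in [1], the coordinate $t$ is chosen so that a formal change of $z$ alone reduces (1) to the normal form

$$\dot{\tilde z}=(1+\lambda t^k)\,\tilde z,\qquad \dot t=t^{k+1}. \tag{2}$$

The latter has the first integral $\tilde zF(t)$, where $F(t)=t^{-\lambda}\exp\frac1{kt^k}$. The formal change usually diverges, but it is realized holomorphically over $2k$ sectors in the $t$-plane. This gives $2k$ sectorial first integrals of (1). The functions that compare neighboring integrals are the Martinet–Ramis invariants [3, 4].

We consider deformations $X_\varepsilon$ of (1) of the form

$$\dot z=z\,(1+q(z,t,\varepsilon))+g(t,\varepsilon)\,p(t,\varepsilon),\qquad \dot t=p(t,\varepsilon)=\prod_{j=0}^k\bigl(t-\alpha_j(\varepsilon)\bigr). \tag{3}$$

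Here $\varepsilon\ge0$ and $\alpha_j(0)=0$. All the data are continuous, and they are holomorphic in $(z,t)$ in a fixed neighborhood of zero. For a generic deformation each singular point $(0,\alpha_j(\varepsilon))$ is linearizable and so carries a canonical first integral.

The main theorem of Glutsyuk's paper [1] (Theorems 3 and 4 there) says that these integrals converge to sectorial integrals of (1). We state it in Subsection 2.3 and prove it in Subsections 3.1–3.4. Its corollaries on transition functions are proved in Subsection 3.5. The companion results of [1] on one-dimensional maps and on higher-dimensional center manifolds are not treated here.

The idea of explaining Stokes phenomena by confluence goes back to Arnold and Ramis. It was carried out by Martinet [5] for parabolic maps with $k=1$, and by Glutsyuk [6] for linear equations. The proof in [1] has three parts. The separatrix is continued by means of invariant cone fields. The local linearizing chart is continued separately, along another flow. The domains are then described through the phase portraits of polynomial vector fields, partly by reference to [6]. A second proof, by way of the holonomy, is sketched there.

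Later Rousseau [7] ($k=1$) and Rousseau and Teyssier [8] (any $k$) treated analytic unfoldings on a full neighborhood of zero in the parameter space. The results of [8] go much further. They use a preparation theorem, the Douady–Estrada–Sentenac theory of polynomial fields, a construction of center manifolds, and cohomological equations along asymptotic paths. For $k=1$, Klimeš obtained center manifolds by a Borel–Laplace method [9] and sectorial normalizations of Hamiltonian systems [10].

Two things shorten the present proof.

* We solve the equation $X_\varepsilon H=a(t)H$ for $H$ and $a$ together. The separatrix is simply $\{H=0\}$. No preliminary normalization, cone fields or local linearization theorem are needed.
* The solution requires only that certain trajectories of the $t$-equation stay in a disc. We check this with one explicit Lyapunov function, without describing any phase portrait.

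Several ingredients are borrowed. Integration along paths combined with a fixed point argument is the classical method of sectorial normalization [2]. The use of two rotated copies of the field comes from [1], and so does the passage to the limit by compactness and uniqueness: our Lemma 3 is a variant of Proposition 1 there. Domains swept by trajectories that never leave a disc are used in [9, 10]. The set $P$ of Subsection 3.2 is a part of the rotation basin of [1]; for the geometry of the complex time of $t^{k+1}-\varepsilon$ see [11].

We use no statement from these works, apart from the classical facts in Subsection 2.1, which define the limit objects.

## 2. Main results

### 2.1. Good sectors. Sectorial canonical integrals

**Definition.** The *dividing rays* are the rays $\ell_j=\{\arg t=\pi(2j+1)/2k\}$, on which $t^k\in i\mathbb R$. An open sector $S$ with vertex $0$ is *good* if it contains one dividing ray and its closure contains no other. We write $S^r=S\cap\{|t|<r\}$.

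**Theorem 1** (sectorial normalization [2, 3, 4]). *For every good sector $S$ there are a bidisc $U$ centered at zero and a change of variable $\tilde z=h_S(z,t)$, holomorphic in $U\cap\{t\in S\}$, that transforms (1) into (2). The function $h_S$ is continuous up to the boundary and asymptotic to the formal normalizing series. In particular, $h_S(0,0)=0$ and $\partial_zh_S(0,0)\ne0$.*

**Definition.** The *sectorial canonical integral* is $I_S=h_SF$.

Cover a punctured neighborhood of zero by good sectors $S_j\supset\ell_j$, with $S_{j+2k}=S_j$. Put $I_j=I_{S_j}$, continuing $F$ counterclockwise as $j$ increases. The *Martinet–Ramis functions* $\phi_j$ are defined by $I_{j+1}=\phi_j\circ I_j$ over the overlap of $S_j$ and $S_{j+1}$ between $\ell_j$ and $\ell_{j+1}$. For even $j$ the function $\phi_j$ is a germ at $0$ tangent to the identity. For odd $j$ it is a translation of $\mathbb C$ [3, 4].

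### 2.2. The canonical integral at a linearizable singular point

**Definition.** Suppose that in a local chart $(x,y)$ a vector field is a nonvanishing multiple of $x\partial_x+\chi y\partial_y$, where $\chi\notin\mathbb R$ and $|\chi|<1$. Its *canonical integral* is $xy^{-1/\chi}$.

**Remark 1.** This integral is unique up to a constant factor. Indeed, two such charts have the same coordinate axes, namely the two separatrices. So the ratio of the two integrals is a holomorphic first integral near zero. It is constant, because $m+n\chi\neq0$ for integers $(m,n)\ne(0,0)$.

### 2.3. Convergence of canonical integrals

**Definition.** A root $\alpha=\alpha_i(\varepsilon)$ of $p$, nonzero for $\varepsilon\ne0$, is *admissible* if the following conditions hold.

(A) If $k=1$, the other root is $-\alpha$. If $k\ge2$, the ratios $\alpha_j/\alpha$ tend to the $k+1$ distinct roots of $x^{k+1}=1$ as $\varepsilon\to0$.

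(B) The angle between $\alpha$ and some fixed dividing ray is bounded by a constant less than $\pi/2k$.

A good sector is *attached* to $\alpha$ if it contains this ray and the points $\alpha(\varepsilon)$ for small $\varepsilon\neq0$.

**Remark 2.** In a family that is nondegenerate in the sense of [1], every root is admissible, and the sector assigned to it there is attached to it.

For $k=1$, the roots in [1] are $\pm\alpha$, with $\arg\alpha$ bounded away from $\pi\mathbb Z$. The sector contains the upper or lower half-plane in which $\alpha$ lies.

For $k\ge2$, the polynomial $p$ is assumed differentiable in $\varepsilon$ at $0$, with $\partial_\varepsilon p(0,0)=-b\ne0$. The substitution $t=(b\varepsilon)^{1/(k+1)}x$ then gives $p/(b\varepsilon)\to x^{k+1}-1$, whence (A). Nondegeneracy requires that the limit direction of $\alpha^k$ be nonreal, whence (B). The sector is chosen to contain the limit direction of $\alpha$ and the nearest dividing ray.

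The eigenvalues of $X_\varepsilon$ at an admissible point $(0,\alpha)$ are $1+o(1)$ and $(k+1)\alpha^k(1+o(1))$. By (B), their ratio is nonreal for small $\varepsilon\ne0$.

**Definition.** Subdomains of a bounded domain $G$ *converge* to $G$ if every compact subset of $G$ lies in them for all small $\varepsilon$. Their boundaries then converge to $\partial G$ in the Hausdorff metric, which is the convergence used in [1]. Convergence of functions is understood to be uniform on compact subsets.

**Theorem 2** (Glutsyuk). *Let $\alpha$ be an admissible root and $S$ a sector attached to it. There exist $\delta>r>0$ and, for small $\varepsilon\neq0$, simply connected domains $\Omega_\varepsilon\subset S^r$ with the following properties. Put $U_z=\{|z|<2\delta\}$ and $\Omega'_\varepsilon=\Omega_\varepsilon\setminus[0,\alpha]$.*

1) *The domain $\Omega_\varepsilon$ contains $\alpha$ and misses the segments $[0,\alpha_j]$, $\alpha_j\neq\alpha$. Both $\Omega_\varepsilon$ and $\Omega_\varepsilon'$ converge to $S^r$.*

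2) *The canonical integral $I_\varepsilon$ of $X_\varepsilon$ at $(0,\alpha)$ extends to a multivalued holomorphic function on $U_z\times\Omega_\varepsilon$, branched along $t=\alpha$. Its branches over $\Omega'_\varepsilon$ are single-valued.*

3) *Fix $t_0\in S^r$ and normalize a branch by $\partial_zI_\varepsilon(0,t_0)=\partial_zI_S(0,t_0)$. Then $I_\varepsilon\to I_S$ in $U_z\times S^r$.*

### 2.4. Convergence of transition functions

Let $\alpha\ne\tilde\alpha$ be admissible roots whose attached sectors belong to the covering $\{S_j\}$. Normalize their integrals $I_\varepsilon,\tilde I_\varepsilon$ as in Theorem 2. Objects related to $\tilde\alpha$ carry a tilde.

**Corollary 1.** *Let the sectors be $S_j$ and $S_{j+1}$, and let $C$ be the component of $S_j^r\cap S_{j+1}^r$ between $\ell_j$ and $\ell_{j+1}$. A component $C_\varepsilon$ of $\Omega'_\varepsilon\cap\tilde\Omega'_\varepsilon$ converges to $C$. The relation $\tilde I_\varepsilon=\phi_\varepsilon\circ I_\varepsilon$ over $C_\varepsilon$ defines a function $\phi_\varepsilon$ holomorphic in a disc centered at $0$, and $\phi_\varepsilon\to\phi_j$. For even $j$ the disc can be taken independent of $\varepsilon$. For odd $j$ its radius tends to infinity.*

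**Corollary 2.** *Let $k\geq2$, and let the sectors be $S_j$ and $S_{j+2}$.*

*If $j$ is even, the zero curve of $I_\varepsilon$ continues as a graph over domains that contain $\alpha$ and converge to $S_j^r\cup S_{j+1}^r$. The integral $I_\varepsilon$ continues to a neighborhood of this graph. The transition function from the continued $I_\varepsilon$ to $\tilde I_\varepsilon$ is holomorphic in a fixed neighborhood of $0$ and converges to $\phi_{j+1}\circ\phi_j$.*

*If $j$ is odd, the same holds with the two roots interchanged, with the union $S_{j+1}^r\cup S_{j+2}^r$, and with the limit $\phi_j^{-1}\circ\phi_{j+1}^{-1}$.*

**Remark 3.** In a nondegenerate family the sectors of consecutive roots have indices differing by $1$ or $2$. In Corollary 2 one factor of the limit fixes $0$ and the other is a translation, so the limit determines both. Thus the two corollaries recover all the $\phi_j$.

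## 3. Proof of Theorem 2 and its corollaries

### 3.1. Scheme of the proof of Theorem 2

Rotate the $t$-plane so that the dividing ray in $S$ becomes the positive real semiaxis. We keep the notation $t,\alpha_j,S,p$, with $p$ monic. The second equation becomes $\dot t=\sigma p$, where $\sigma=\pm i$. Put

$$u(t)=\frac1{kt^k},\qquad\text{so that}\qquad \log|F|=\operatorname{Re}(u/\sigma)+O\bigl(|\log|t||\bigr)\quad (t\to0,\ t\in S).$$

Fix $\eta>0$ so small that $S$ contains the rays $\arg t=\pm\eta/k$ and

$$k|\arg t|\le\pi-2\eta\ \text{ on } S,\qquad k|\arg\alpha|\le\frac\pi2-4\eta. \tag{4}$$

Put $c=\sin\eta$. Take $z/2\delta$ as the new coordinate $z$, so that $U_z$ becomes the unit disc. Then

$$X_\varepsilon=(z+f)\,\partial_z+\sigma p\,\partial_t,\qquad f=\sum_{n\ge0}f_n(t,\varepsilon)z^n.$$

When all the roots lie in $|t|<\delta$, Cauchy's inequalities give

$$\sum_n\sup_{|t|<\delta}|f_n|\le2\sup|q|+(2\delta)^k\sup|g|,$$

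where the suprema on the right are taken over the original bidisc $|z|<4\delta$, $|t|<\delta$. Since $q(0,0,0)=0$, we can fix $\delta$ so small that Theorem 1 applies in $U_z\times S^\delta$ and, for all small $\varepsilon$,

$$\sum_n\sup_{|t|<\delta}|f_n|\le \frac c{20}. \tag{5}$$

Then fix $r>0$ such that

$$c\,u(r)>2u(\delta). \tag{6}$$

Let $\Phi^\tau$ be the complex time flow of $dt/d\tau=-p(t,\varepsilon)$. Let $\Sigma$ be the closed cone $|\arg\tau|\le\eta$.

**Definition.** A point is *trapped* if, for each $\tau\in\Sigma$, its trajectory exists along the time segment $[0,\tau]$ and stays in the disc $|t|<\delta$. We denote by $D_\varepsilon$ the interior of the set of trapped points.

The trajectory of a trapped point is holomorphic in a neighborhood of $\Sigma$. Since $\Sigma+\Sigma\subset\Sigma$ and the maps $\Phi^\tau$ are open,

$$\Phi^\tau(D_\varepsilon)\subset D_\varepsilon\qquad(\tau\in\Sigma). \tag{7}$$

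The first lemma says that $D_\varepsilon$ is large. The second linearizes the $z$-equation over $D_\varepsilon$. The third identifies the limit.

**Lemma 1.** *Let $0<\rho<r$. For all sufficiently small $\varepsilon\ne0$, the set $D_\varepsilon$ contains the segment $[\alpha,r\alpha/|\alpha|]$ and the domain $S^r\cap\{|t|>\rho\}$.*

**Lemma 2.** *There are holomorphic functions $H_\varepsilon$ on $U_z\times D_\varepsilon$ and $a_\varepsilon$ on $D_\varepsilon$ such that $X_\varepsilon H_\varepsilon=a_\varepsilon(t)H_\varepsilon$ and*

$$|H_\varepsilon-z|\le\tfrac1{10},\qquad|\partial_zH_\varepsilon-1|\le\tfrac15,\qquad\partial_zH_\varepsilon(0,t)=1,\qquad|a_\varepsilon-1|\le \tfrac c{10}.$$

**Lemma 3.** *Let $H$ be bounded and holomorphic on $U_z\times S^r$. Let $a$ be holomorphic on $S^r$, with $|a-1|\le c/10$. Put $E=\exp\bigl(-\int a\,dt/(\sigma t^{k+1})\bigr)$. If $HE$ is a first integral of $X_0$, then it is a constant multiple of $I_S$.*

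**Proof of Theorem 2 modulo Lemmas 1–3.**

*The domains.* By Lemma 1 we can choose $\rho(\varepsilon)>\max_j|\alpha_j|$, tending to zero so slowly that $S^r\cap\{|t|>\rho(\varepsilon)\}\subset D_\varepsilon$. By the same lemma, for a small enough $\kappa=\kappa(\varepsilon)>0$ the "stem"

$$\Pi=\{(1-\kappa)|\alpha|<|t|<r,\ \ |\arg(t/\alpha)|<\kappa\}$$

lies in $D_\varepsilon\cap S$ and misses the rays through the other roots. Put

$$\Omega_\varepsilon=\bigl(S^r\cap\{|t|>\rho(\varepsilon)\}\bigr)\cup\Pi\subset D_\varepsilon.$$

In the coordinate $\log t$ this is a union of two rectangles forming a letter T. The domain $\Omega'_\varepsilon$ is obtained by slitting the stem from its free end to $\alpha$. Both domains are simply connected, and statement 1) holds.

*The canonical integral.* Put

$$E_\varepsilon(t)=\partial_zI_S(0,t_0)\,\exp\Bigl(-\int_{t_0}^t\frac{a_\varepsilon\,dt}{\sigma p}\Bigr),\qquad \chi=\frac{\sigma p'(\alpha)}{a_\varepsilon(\alpha)}.$$

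The form $\chi a_\varepsilon\,dt/(\sigma p)$ has residue $1$ at $\alpha$. So $y=E_\varepsilon^{-\chi}$ is a local coordinate on the $t$-line that vanishes at $\alpha$, and $X_\varepsilon y=\chi a_\varepsilon y$. Since $X_\varepsilon$ vanishes at $(0,\alpha)$, Lemma 2 gives $H_\varepsilon(0,\alpha)=0$. Thus $(x,y)=(H_\varepsilon,y)$ is a chart centered at the singular point, and in this chart

$$X_\varepsilon=a_\varepsilon\,(x\partial_x+\chi y\partial_y).$$

In particular $\chi$ is the small nonreal ratio of the eigenvalues. The canonical integral is therefore

$$I_\varepsilon=H_\varepsilon E_\varepsilon. \tag{8}$$

This formula proves statement 2). It also has the normalization required in 3).

*The limit.* By Montel's theorem, every sequence $\varepsilon\to0$ has a subsequence along which $H_\varepsilon\to H$ in $U_z\times S^r$ and $a_\varepsilon\to a$ in $S^r$. Then $E_\varepsilon$ converges too, and the limit of (8) is a first integral of $X_0$ of the form considered in Lemma 3. Hence it is a multiple of $I_S$. The normalization at $(0,t_0)$ makes it equal to $I_S$. The limit does not depend on the subsequence, which proves 3). ∎

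### 3.2. A Lyapunov function. Proof of Lemma 1

In this subsection $o(1)$ refers to $\varepsilon\to0$. Consider the sector

$$W=\Bigl\{|\arg(t/\alpha)|<\frac\pi{k+1}\Bigr\}.$$

By (A), uniformly for $t=\alpha x\in\overline W$,

$$p(\alpha x)=\alpha^{k+1}(x^{k+1}-1)(1+o(1)). \tag{9}$$

Indeed, the factor $x-1$ is common to both sides, and the other roots of unity are at a positive distance from the closed sector $|\arg x|\le\pi/(k+1)$. For $k=1$ there is no error term.

It follows that $\mu=p'(\alpha)=(k+1)\alpha^k(1+o(1))$. Put $\nu=\mu/|\mu|$. By (4), $|\arg\nu|\le\pi/2-3\eta$ for small $\varepsilon$. Hence

$$\operatorname{Re}(\nu\zeta)\ge c|\zeta|\qquad\text{whenever }|\arg\zeta|\le2\eta. \tag{10}$$

Define

$$V(t)=\operatorname{Re}\int_t^\infty\frac{\nu\,d\zeta}{p(\zeta)},\qquad t\in\overline W\setminus\{\alpha\},$$

with the path of integration in $\overline W\setminus\{\alpha\}$. The integrand is $O(|\zeta|^{-2})$ at infinity, and its residue $1/|\mu|$ at $\alpha$ is real and positive. So $V$ is single-valued and tends to $+\infty$ at $\alpha$. We put $V(\alpha)=+\infty$. The function $V$ has three properties.

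**(i)** *It does not decrease along trajectories in $W$ with time direction $\tau\in\Sigma$.* Indeed, $\frac{d}{ds}V(\Phi^{s\tau}t)=\operatorname{Re}(\nu\tau)\ge0$ by (10).

**(ii)** *It is nonpositive on $\partial W$, and it decreases along the ray from $\alpha$ to infinity.* By (9),

$$\frac{\nu\,dt}{p}=\frac{k+1}{|\mu|}\cdot\frac{(1+o(1))\,dx}{x^{k+1}-1}.$$

For real $x>1$ this form has positive real part. On a side of $W$ we have $x=se^{\pm i\pi/(k+1)}$, and

$$\frac{dx}{x^{k+1}-1}=-e^{\pm i\pi/(k+1)}\,\frac{ds}{s^{k+1}+1}.$$

So the real part of $\nu\,dt/p$ is negative there for $k\ge2$, and it is exactly zero for $k=1$.

**(iii)** *Outside any fixed neighborhood of zero, $V=\operatorname{Re}(\nu u)+o(1)$ uniformly on $\overline W$.* To see this, integrate along the radius, where $p(\zeta)/\zeta^{k+1}\to1$ uniformly.

Now put

$$P=\{t\in W:\ V(t)>2u(\delta)\}.$$

This is an open set containing $\alpha$. By (iii), it lies in the disc $|t|<\delta$ for small $\varepsilon$. By (ii), its boundary misses $\partial W$, so $V=2u(\delta)$ on $\partial P$. By (i), a trajectory that starts in $P$ with time direction in $\Sigma$ never reaches $\partial P$. Hence $P\subset D_\varepsilon$.

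At the point $r\alpha/|\alpha|$, property (iii) gives $V=u(r)+o(1)$, which exceeds $2u(\delta)$ by (6). By (ii), the whole segment $[\alpha,r\alpha/|\alpha|]$ lies in $P$. This is the first statement of the lemma.

For the second, consider the narrow sector $Q=\{0<|t|<r,\ k|\arg t|<2\eta\}$. It lies in $W$ by (4), since $\pi/2k\le\pi/(k+1)$. On $Q$ we have $\operatorname{Re}(\nu u)\ge c\,u(r)>2u(\delta)$, by (10) and (6). So by (iii), *every compact subset of $Q$ lies in $P$ for small $\varepsilon$.*

Let $Z=\overline S\cap\{\rho\le|t|\le r\}$. The function $u$ maps the sector $k|\arg t|<\pi$ conformally onto $\mathbb C\setminus(-\infty,0]$. In this coordinate the unperturbed flow is $u\mapsto u+\tau$. For $t\in Z$ and $\tau\in\Sigma$, the angle between $u(t)$ and $\tau$ is at most $\pi-\eta$, by (4). So $u(t)+\tau$ stays in the slit plane, and

$$|u(t)+\tau|\ge c\,|u(t)|>u(\delta).$$

Thus the unperturbed trajectories of $Z$ stay in $|t|<\delta$. If $N$ is large, then at the times $\tau\in\Sigma$ with $|\tau|=N$ they lie in $Q$.

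The set of pairs $(t,\tau)\in Z\times\Sigma$ with $|\tau|\le N$ is compact. By continuous dependence on the parameter, for small $\varepsilon$ the perturbed trajectories also stay in $|t|<\delta$ for $|\tau|\le N$. For $|\tau|=N$ they lie in a fixed compact subset of $Q$, hence in $P$, and afterwards they remain in $P$. So all points of $Z$ are trapped, and the interior of $Z$ lies in $D_\varepsilon$. ∎

### 3.3. The linearizing function. Proof of Lemma 2

We drop the index $\varepsilon$. Let $m\neq0$ be an integer. Since $\sigma=\pm i$, one of the two directions $\omega=e^{\pm i\eta}\in\Sigma$ satisfies $\operatorname{Re}(m\omega/\sigma)=c|m|$. For a bounded holomorphic function $v$ on $D$ put

$$(L_mv)(t)=\frac1\sigma\int_0^{\omega\infty}e^{-m\tau/\sigma}\,v(\Phi^\tau t)\,d\tau.$$

By (7) the integrand is defined, and the integral converges uniformly on $D$. We have $p\,\partial_t[v(\Phi^\tau t)]=-\partial_\tau[v(\Phi^\tau t)]$. Integration by parts and a direct estimate give

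$$(m+\sigma p\,\partial_t)L_mv=v,\qquad \sup_D|L_mv|\le\frac{1}{c|m|}\sup_D|v|. \tag{11}$$

Let $\mathcal A$ be the Banach algebra of series $w=\sum_{n\ge0}w_n(t)z^n$ with coefficients holomorphic on $D$ and with finite norm $\|w\|=\sum_n\sup_D|w_n|$. By (5), $\|f\|\le c/20$. Put

$$Kw=\sum_{n\ne1}z^nL_{n-1}w_n.$$

By (11) and the inequality $n\le 2|n-1|$ for $n\neq1$,

$$(z\partial_z+\sigma p\,\partial_t-1)Kw=w-w_1z,\qquad\|Kw\|\le\frac{\|w\|}c,\qquad\|\partial_zKw\|\le\frac{2\|w\|}c. \tag{12}$$

We look for a solution in the form

$$H=z+Kw,\qquad a=1-w_1.$$

The identity in (12) gives

$$XH-aH=w+f\,(1+\partial_zKw)+w_1Kw.$$

So we need a fixed point of the map

$$T(w)=-f-f\,\partial_zKw-w_1Kw.$$

On the ball $\|w\|\le c/10$, the estimates in (12) yield

$$\|T(w)\|\le\frac c{20}+\frac c{100}+\frac c{100}<\frac c{10},\qquad \|T(w)-T(w')\|\le\Bigl(\frac1{10}+\frac2{10}\Bigr)\|w-w'\|.$$

Thus $T$ has a fixed point in this ball. The inequalities of the lemma follow from (12). Finally, $\partial_zH(0,t)=1$ because $Kw$ has no term linear in $z$. ∎

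### 3.4. Identification of the limit. Proof of Lemma 3

By Theorem 1 and Rouché's theorem, the chart $(\tilde z,t)$ covers a product $\{|\tilde z|<\delta'\}\times S^{r'}$ for some small $\delta',r'>0$. Expand $H=\sum_n H_n(t)\tilde z^n$ there. Each $H_n$ is bounded, by Cauchy's inequalities.

For the field (2), the equation of first integrals separates in powers of $\tilde z$. It gives

$$H_nE=c_nF^n,\qquad c_n\in\mathbb C.$$

Let $n\ne1$. On one of the two rays $\arg t=\pm\eta/k$ in $S$ we have $(n-1)\operatorname{Re}(u/\sigma)=c\,|n-1|\,|u|$. As $t\to0$ along this ray,

$$\log|F|=\operatorname{Re}(u/\sigma)+o(|u|),\qquad \log|E|\le\operatorname{Re}(u/\sigma)+\frac c{10}|u|+O(1).$$

Hence $|F^n/E|\to\infty$. Since $H_n$ is bounded, $c_n=0$. So $HE=c_1\tilde zF=c_1I_S$ on an open set, and therefore everywhere. ∎

The proof of Theorem 2 is complete.

### 3.5. Transition functions. Proof of Corollaries 1 and 2

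Choose the same $\eta,\delta,r,\rho(\varepsilon)$ for both roots, and take the two stems disjoint. From here on we use the unrotated coordinate $t$.

**Proof of Corollary 1.** We have

$$\Omega'_\varepsilon\cap\tilde\Omega'_\varepsilon=S_j^r\cap S_{j+1}^r\cap\{|t|>\rho(\varepsilon)\}.$$

Take $C_\varepsilon=C\cap\{|t|>\rho(\varepsilon)\}$.

By (8) and Lemma 2, the function $I_\varepsilon(\cdot,t)$ is univalent in $U_z$. By Rouché's theorem, for $|s|<\frac12|E_\varepsilon(t)|$ the equation $I_\varepsilon(z,t)=s$ has a solution $z_\varepsilon(s,t)$, and $|z_\varepsilon|<3/5$.

The curve $t\mapsto z_\varepsilon(s,t)$ is a phase curve. Hence the Taylor coefficients in $s$ of $\tilde I_\varepsilon(z_\varepsilon(s,t),t)$ are constant on the connected set $C_\varepsilon$. They define one function $\phi_\varepsilon$, holomorphic for $|s|<\frac12\sup_{C_\varepsilon}|E_\varepsilon|$.

Fix $t\in C$. By Theorem 2, $E_\varepsilon(t)=\partial_zI_\varepsilon(0,t)\to\partial_zI_j(0,t)$, and both integrals converge on the fiber over $t$. Therefore $\phi_\varepsilon\to\phi_j$ in the disc

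$$|s|<\tfrac12|\partial_zI_j(0,t)|.$$

This settles the case of even $j$. For odd $j$ we have $\operatorname{Re}t^{-k}>0$ in $C$. So $\partial_zI_j(0,t)=\partial_zh_{S_j}(0,t)F(t)$ tends to infinity along a ray in $C$, and these discs exhaust $\mathbb C$. ∎

**Proof of Corollary 2.** Let $j$ be even. Since $\phi_j(0)=0$, the zero curves of $I_j$ and $I_{j+1}$ join into one phase curve $z=\gamma(t)$ over $S_j^r\cup S_{j+1}^r$. For small $r$ it lies in $|z|<1/2$. The zero curve $\{H_\varepsilon=0\}$ of $I_\varepsilon$ is a graph over $\Omega_\varepsilon$, and it converges to this curve over $S_j^r$.

Take an annular sector $G$, relatively compact in $S_{j+1}^r$, that contains points $t_1\in S_j^r$ and $t_2\in S_{j+2}^r$. Over $G$ the equation of the phase curves is nonsingular for small $\varepsilon$. By continuous dependence, the solutions that start over $t_1$ in a small fixed disc around $\gamma(t_1)$ extend over $G$ and converge to the unperturbed solutions.

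Continue $I_\varepsilon$ as a constant along these solutions. The continuation converges to that of $I_j$. On the fiber over $t_2$ it is univalent near $\gamma(t_2)$, and its image contains a fixed disc centered at $0$. By Theorem 2 for $\tilde\alpha$, the transition function $\tilde I_\varepsilon\circ I_\varepsilon^{-1}$ converges in this disc to $I_{j+2}\circ I_j^{-1}=\phi_{j+1}\circ\phi_j$.

Finally, let $G=G_\varepsilon$ exhaust $S_{j+1}^r$ sufficiently slowly, keeping its inner radius greater than $\rho(\varepsilon)$. The intersection $\Omega_\varepsilon\cap G_\varepsilon$ is connected. So the zero curve is a graph over $\Omega_\varepsilon\cup G_\varepsilon$, and these domains converge to $S_j^r\cup S_{j+1}^r$.

For odd $j$ we have $\phi_{j+1}(0)=0$, and the same argument applies clockwise, starting from $\tilde\alpha$. ∎
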